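# A short self-contained proof of the fat-shattering bounds for private linear queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roth (2010) bounded the error of differentially private answers to a class of linear queries, from above and below, in terms of the fat-shattering dimension of the class. His upper bound quotes a uniform convergence theorem whose known proofs go through covering numbers. We prove both bounds from the definitions. Uniform convergence follows by estimating the probability of one event in two ways, with no covering numbers, chaining or concentration inequalities. The lower bound follows from one double count. It is stronger than Roth's by a factor of $1/\gamma$ at scale $\gamma$, as he conjectured.

## 1. Introduction

### Definitions

A *database* is a vector $D\in\mathbb R_+^n$, of size $|D|=\|D\|_1$. A *query class* is a nonempty, possibly infinite set $C\subseteq[0,1]^n$. We write $q(j)$ for the $j$th coordinate of $q$, and measure error in the seminorm
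$$\|x\|_C=\sup_{q\in C}|q\cdot x|.$$

A *mechanism* $M$ is a randomized map from databases to databases. It is *$\alpha$-private* if $\Pr[M(D)\in E]\le e^\alpha\Pr[M(D')\in E]$ for all events $E$ whenever $\|D-D'\|_1\le1$. It is *$(\varepsilon,\delta)$-useful* if, for every $D$, we have $\|M(D)-D\|_C\le\varepsilon$ with probability at least $1-\delta$.

Fix $\gamma>0$. A query $q$ *realizes* the pattern $b\in\{\pm1\}^k$ at points $y_1,\dots,y_k\in[n]$ and thresholds $r_1,\dots,r_k\in[0,1]$ if
$$b_i\,(q(y_i)-r_i)\ge\gamma\qquad\text{for all } i.$$
A set of points is *$\gamma$-shattered* if, for some thresholds, every pattern is realized by a query in $C$. The *fat-shattering dimension* $\mathrm{FSD}_\gamma(C)$ is the largest size of such a set.

### The theorem

The main result of Roth [1] has two halves.

* **Upper bound.** For constant $\delta$, an $\alpha$-private mechanism achieves error $\eta|D|$ once $|D|$ exceeds $\tilde O\big(\mathrm{FSD}_{2\eta/5}(C)\log n/(\alpha\eta^3)\big)$. The hidden factor is $\log^2(1/\eta)$.
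* **Lower bound.** For $\delta$ bounded away from $1$, every $\alpha$-private $(\varepsilon,\delta)$-useful mechanism has $\varepsilon=\Omega\big(\sup_\gamma\gamma^2\,\mathrm{FSD}_\gamma(C)/e^\alpha\big)$.

We prove the following explicit and stronger forms.

**Theorem 1 (upper bound).** *Let $\alpha>0$, $0<\eta\le1$, $0<\delta<1$ and $d=\mathrm{FSD}_{2\eta/5}(C)$. Put $L=\lceil40/\eta\rceil$ and $m=L^2(d\lceil\log_2L\rceil+2)$. There is an $\alpha$-private mechanism $M$ such that $\|M(D)-D\|_C\le\eta|D|$ with probability at least $1-\delta$ whenever*
$$|D|\ \ge\ \frac{40\,m\ln n+60\ln(2/\delta)}{\alpha\eta}.$$

For $d\ge1$, $n\ge2$ and constant $\delta$, this threshold is $O\big(d\log n\,\log(2/\eta)/(\alpha\eta^3)\big)$.

**Theorem 2 (lower bound).** *Suppose $C$ $\gamma$-shatters a set of size $d\ge1$, and let $0\le\delta<1$. Every $\alpha$-private $(\varepsilon,\delta)$-useful mechanism satisfies*
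$$\varepsilon\ \ge\ \frac{1-\delta}{16}\cdot\frac{\gamma\,d}{e^\alpha}.$$
*If $d\ge2e^\alpha/(1-\delta)$, this holds even when privacy and usefulness are required only on databases in $\{0,1\}^n$.*

The last sentence covers the integer-database version of Roth's lower bound. That version is false without a condition of this kind on $d$ (Section 5). Roth also states an online variant of the upper bound without proof, which we do not treat.

### Previous proofs and best known results

Roth's mechanism extends that of Blum, Ligett and Roth [2] for Boolean queries. It applies the exponential mechanism [3] to the set of all small databases. The difficulty is to show that some small database approximates the given one. This is obtained from uniform convergence, for which the main known proofs are the following.

* Roth quotes Bartlett and Long [4], who sharpened Alon, Ben-David, Cesa-Bianchi and Haussler [5]. These proofs bound the packing numbers of a real-valued class, pass to covers, and apply symmetrization and a concentration inequality.
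* Aiyer, Mansour, Moran, Shao and Waknine [6] reached the optimal scale: in our normalization, error $2\gamma+\theta$ from $d=\mathrm{FSD}_\gamma(C)$. They build $\ell_\infty$ covers using a disambiguation theorem for partial concept classes, and then symmetrize.
* Alon, Hanneke, Moran and Waknine [7] obtained the optimal sample size $O((d+\log(1/\delta))/\theta^2)$ at that scale. They use sample compression, fractional covers, $\varepsilon$-nets, $\ell_2$ covers and chaining.

The scale matters here. Roth's argument gives error $2\eta$ from $\mathrm{FSD}_{\eta/5}$, so it proves his upper bound with $\mathrm{FSD}_{\eta/10}$ in place of the stated $\mathrm{FSD}_{2\eta/5}$. The stated scale can be reached by substituting [7] into his argument, and this also removes the factor $\log(2/\eta)$ from Theorem 1.

For finite classes, Fitzsimons [8] and Zou [9] recently showed that size $O(\log|C|\log n/(\alpha\eta^2))$ suffices. Their bound is in terms of cardinality rather than fat-shattering dimension.

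Roth's lower bound buckets the shattering thresholds, keeps the largest bucket, and runs a reconstruction attack on its half-size subsets. The bucketing loses a factor of $\gamma$, which he conjectured to be unnecessary.

### What is new

1. **A direct proof of uniform convergence at the optimal scale** (Lemma 4). Its only combinatorial input is the Boolean Sauer–Shelah lemma, whose short proof is included. It replaces the entire covering-number argument in each of the proofs above. Its sample size has one logarithm fewer than the bound Roth quotes, and one more than [7].
2. **A shorter proof of the lower bound.** It needs no bucketing and proves Roth's conjecture.

The mechanism is that of [1, 2]. Fresh comparison points go back to Vapnik and Chervonenkis [10], and thresholding real functions with a margin appears in [4, 11]. Relating uniform convergence to the shattering of random tuples is in the spirit of Talagrand [12]. Reconstruction attacks are due to Dinur and Nissim [13]. Inequality (4) below is the standard link between shattering and $\ell_1$; see [14]. None of these works is used as a black box.

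## 2. Uniform convergence

A family $A\subseteq\{\pm1\}^k$ *shatters* $I\subseteq[k]$ if its restriction to $I$ is all of $\{\pm1\}^I$. We use the Sauer–Shelah lemma [10, 15] in the following form.

**Lemma 3.** *If $A\subseteq\{\pm1\}^k$ shatters no set of size greater than $d$, then $|A|\le L^d(1+1/L)^k$ for every $L\ge1$.*

*Proof.* If $d=0$ or $k=0$, then $|A|\le1$. Otherwise, let $A'$ be the set of strings in $\{\pm1\}^{k-1}$ with at least one extension in $A$, and let $A''$ be the set of those with both. If $A''$ shatters $I$, then $A$ shatters $I\cup\{k\}$. By induction on $k$,
$$|A|=|A'|+|A''|\le(L^d+L^{d-1})(1+1/L)^{k-1}=L^d(1+1/L)^k.\qquad\square$$

The idea of the next proof is to mix a few sample points with fresh points, and to label each point by its origin. The labels are independent of the points, so $C$ is unlikely to realize them. But a query that is biased on the sample has an advantage in predicting each label, and these advantages multiply.

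**Lemma 4.** *Let $d=\mathrm{FSD}_\gamma(C)$, let $k,L$ be positive integers, and let $m=kL$. Let $u$ be the empirical distribution of independent draws $X_1,\dots,X_m$ from a distribution $p$ on $[n]$. Then*
$$\Pr\big[\,\|u-p\|_C>2\gamma+4/L\,\big]\ \le\ 2L^d\,2^{-k/L}.$$

*Proof.* Call $u$ *bad* if $\|u-p\|_C>2\gamma+4/L$. There are finitely many possible values of $u$. By keeping one witnessing query for each bad value, we may assume that $C$ is finite, so all events below are measurable.

For each $i\le k$, independently of everything else, draw a fair sign $b_i$, a uniform threshold $r_i\in[0,1]$, and a fresh point $X_i'\sim p$. Put
$$Y_i=\begin{cases}X_i&\text{if } b_i=+1,\\ X_i'&\text{if } b_i=-1.\end{cases}$$
Let $A$ be the set of patterns realized by queries in $C$ at the points $Y$ and thresholds $r$. Let $W$ be the event that $b\in A$ or $-b\in A$.

*Upper estimate.* Suppose $A$ shatters $I$. Then the points $Y_i$, $i\in I$, are distinct. Indeed, if $Y_i=Y_j$ for distinct $i,j\in I$, the signs $(+,-)$ on $(i,j)$ force $r_i<r_j$, while $(-,+)$ force $r_j<r_i$. So these points form a $\gamma$-shattered set, and $|I|\le d$.

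Given any value of $b$, the $Y_i$ are independent draws from $p$, independent of $r$. Hence $b$ is independent of $(Y,r)$, and therefore of $A$. By Lemma 3,
$$\Pr[W]\le2\cdot2^{-k}L^d(1+1/L)^k.\tag{1}$$

*Lower estimate.* Condition on a bad value of $u$. Fix $q\in C$ and a sign $s$, depending only on $u$, such that
$$s\,(q\cdot u-q\cdot p)>2\gamma+4/L.$$
Say that round $i$ *succeeds* if $s\,b_i\,(q(Y_i)-r_i)\ge\gamma$. If all $k$ rounds succeed, then $q$ realizes $sb$, so $W$ occurs.

Condition also on $(X_j,X_j',b_j,r_j)$ for all $j<i$. Given $u$, the sample is a uniformly random ordering of a fixed multiset. So $X_i$ is now uniform among the $m-i+1$ remaining sample points, while $X_i',b_i,r_i$ are still fresh. Deleting fewer than $k$ of $m$ numbers in $[0,1]$ moves their mean by at most $k/m=1/L$. Thus the conditional mean $\mu$ of $q(X_i)$ is within $1/L$ of $q\cdot u$.

For any fixed $v\in[0,1]$ and sign $\sigma$,
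$$\Pr[\sigma(v-r_i)\ge\gamma]\ \ge\ \tfrac12+\sigma\big(v-\tfrac12\big)-\gamma.$$
Apply this with $(\sigma,v)=(s,q(X_i))$ and with $(\sigma,v)=(-s,q(X_i'))$, which are the two equally likely cases for $b_i$. Round $i$ therefore succeeds with conditional probability at least
$$\frac{1+s(\mu-q\cdot p)-2\gamma}{2}\ \ge\ \frac{1+3/L}{2}\ \ge\ \frac{(1+1/L)^2}{2}.$$
Multiplying over the rounds and averaging over bad $u$ gives
$$\Pr[W]\ge\Pr[u\text{ is bad}]\cdot2^{-k}(1+1/L)^{2k}.\tag{2}$$

By (1) and (2), $\Pr[u\text{ is bad}]\le2L^d(1+1/L)^{-k}$. Since $(1+1/L)^L\ge2$, the lemma follows. $\square$

## 3. Proof of Theorem 1

Let $U$ be the set of empirical distributions of $m$ points of $[n]$, so that $|U|\le n^m$. For $u\in U$, put
$$\mathrm{err}_D(u)=\big\|D-|D|\,u\big\|_C.$$

**The mechanism.** Draw $u\in U$ with probability proportional to $\exp(-\alpha\,\mathrm{err}_D(u)/4)$. Independently, draw $T\in\mathbb R$ with density $\frac\alpha4\exp\big(-\frac\alpha2\big|T-|D|\big|\big)$. Output $\max(T,0)\,u$. These two draws are the exponential mechanism [3] and the Laplace mechanism [16].

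**Privacy.** For every $q\in C$,
$$q\cdot(D-|D|u)=\sum_j\big(q(j)-q\cdot u\big)D_j,$$
and all coefficients lie in $[-1,1]$. So moving $D$ by at most $1$ in $\ell_1$ changes each of $\mathrm{err}_D(u)$ and $|D|$ by at most $1$. The weight of $u$ and the total weight each change by a factor of at most $e^{\alpha/4}$. The density of $T$ changes by a factor of at most $e^{\alpha/2}$. Hence the pair $(u,T)$ is $\alpha$-private, and so is the output.

**Accuracy.** Apply Lemma 4 with $p=D/|D|$, $\gamma=2\eta/5$ and $k=m/L$. Its right-hand side is at most $1/2$, so some $u^*\in U$ satisfies
$$\mathrm{err}_D(u^*)\le(2\gamma+4/L)|D|\le0.9\,\eta|D|.$$
Comparing weights with $u^*$, any particular $u$ that violates
$$\mathrm{err}_D(u)\le0.9\,\eta|D|+\frac4\alpha\ln\frac{2n^m}{\delta}\tag{3}$$
is drawn with probability at most $\delta/(2n^m)$. So (3) fails with probability at most $\delta/2$. Also, $\big|T-|D|\big|\le\frac2\alpha\ln\frac2\delta$ fails with probability $\delta/2$.

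When both inequalities hold, the triangle inequality and $\|u\|_C\le1$ give
$$\|M(D)-D\|_C\le0.9\,\eta|D|+\frac{4m\ln n+6\ln(2/\delta)}{\alpha}\le\eta|D|.\qquad\square$$

## 4. Proof of Theorem 2

Let $S$ be the shattered set, and let $x\in\mathbb R^n$ be supported on $S$. Choose $q\in C$ realizing the sign pattern of $x$ on $S$, giving zero entries either sign. Choose $q'\in C$ realizing the opposite pattern. The thresholds cancel in the difference, so $(q-q')\cdot x\ge2\gamma\|x\|_1$. Therefore
$$\|x\|_C\ge\gamma\|x\|_1.\tag{4}$$

Put
$$\beta=(1-\delta)e^{-\alpha},\qquad K=\Big\lceil\frac{2}{\beta d}\Big\rceil,\qquad t=\frac{2\varepsilon}{\gamma}.$$
We use only the databases in the grid $G=\{0,\frac1K,\dots,1\}^S$, extended by zero outside $S$. If $d\ge2/\beta$, then $K=1$ and $G\subseteq\{0,1\}^n$, as the last sentence of the theorem requires.

**Reconstruction.** Round the output of the mechanism to a nearest point $z\in G$ in $\|\cdot\|_C$, breaking ties in a fixed order. Let $P_D(z)$ be the probability of obtaining $z$ on input $D\in G$. With probability at least $1-\delta$ we have $\|z-D\|_C\le2\varepsilon$. In that case $\|z-D\|_1\le t$ by (4), so $z$ and $D$ differ in at most $Kt$ coordinates.

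**Double count.** Let $\Sigma$ be the sum of $P_D(z)$ over all triples $(D,D',z)\in G^3$ such that

* $D$ and $z$ differ in at most $Kt$ coordinates, and
* $D'$ is obtained from $D$ by changing one coordinate on which $D$ agrees with $z$.

Each pair $(D,z)$ satisfying the first condition lies in at least $K(d-Kt)$ triples. Each pair $(D',z)$ lies in at most $Kt+1$ triples, because $D$ is recovered by correcting one of the at most $Kt+1$ coordinates where $D'$ differs from $z$. In every triple $\|D-D'\|_1\le1$, so privacy gives $P_D(z)\le e^\alpha P_{D'}(z)$. Hence
$$K(d-Kt)(1-\delta)\,|G|\ \le\ \Sigma\ \le\ e^\alpha(Kt+1)\,|G|.$$

Rearranging gives $(1+\beta K)\,t\ge\beta d-1/K$. By the choice of $K$, we have $1/K\le\beta d/2$ and $\beta K\le2/d+\beta\le3$. Thus $t\ge\beta d/8$, that is, $\varepsilon\ge\beta\gamma d/16$. $\square$

## 5. Remarks on the lower bound

**The integer case needs a condition on $d$.** Take $n=d$ and $C=\{0,1\}^d$. Add independent integer noise to each coordinate, taking the value $j$ with probability proportional to $e^{-\alpha|j|}$, and replace negative entries by zero. This is $\alpha$-private on integer databases. It returns $D$ exactly with probability at least $1-2d/(1+e^\alpha)$. So $\varepsilon=0$ is achievable when $d\le\delta e^\alpha/2$. For fixed $\delta\in(0,1)$, the condition in Theorem 2 is therefore necessary up to a constant factor.

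**The order $\gamma d$ is optimal.** The class $C=[0,2\gamma]^d$, with $\gamma\le1/2$, has $\mathrm{FSD}_\gamma(C)=d$. Adding Laplace noise of scale $1/\alpha$ to each coordinate, and replacing negative entries by zero, gives expected error at most $2\gamma d/\alpha$. By Markov's inequality, Theorem 2 is tight up to a constant for fixed $\alpha$ and $\delta\in(0,1)$.

**Relative error.** Roth wanted to remove the factor $\gamma$ in order to obtain a lower bound for relative error. Suppose an $\alpha$-private mechanism has error at most $\eta|D|$, with probability at least $1-\delta$, whenever $|D|\ge N$. The proof of Theorem 2 applies unchanged to the translated grid $G+(N,0,\dots,0)$, with $\varepsilon=\eta(N+d)$. It gives $\eta(N+d)\ge\beta\gamma d/16$. Hence
$$N\ge\frac{\beta\,\gamma\,\mathrm{FSD}_\gamma(C)}{32\,\eta}\qquad\text{whenever }\ \eta\le\frac{\beta\gamma}{32}.$$
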